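\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\HH}{H}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Hasse principle for symmetric determinants]
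{The Hasse principle for symmetric determinantal representations of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field and in every degree $d\geq 5$, we construct a smooth plane curve
which is cut out by the determinant of a symmetric matrix of linear forms over every
completion, but not over the field itself. Together with the known results in lower degree,
this settles a problem of Ishitsuka and Ito over number fields: the Hasse principle for such
representations holds exactly in degrees at most three.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric determinantal representation} of a smooth plane curve $C$ of degree $d$
over a field $k$ is an equation for $C$ of the shape
\begin{equation}\label{eqn:det}
 \det(xM_0+yM_1+zM_2)=0,
\end{equation}
where the $M_i$ are symmetric $d\times d$ matrices over $k$. We shall simply call this a
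\emph{representation} of $C$. Over the complex numbers one always exists, by a construction
going back to Dixon \cite{Dix02}. Over a number field $k$ there need not be one. We say that
$C$ \emph{fails the Hasse principle for representations} if it has a representation over
every completion of $k$, but none over $k$.

Ishitsuka and Ito \cite{II17} raised the problem of deciding when this can happen
(see in particular \cite[Problem~1.6]{II17}). They proved that it never happens for conics and
cubics, and they found counter-examples among quartics over certain number fields of large degree.
Ishitsuka, Ito, Ohshita, Taniguchi and Uchida \cite[\S8]{IIOTU20} then obtained quartic
counter-examples over any given number field. Over global fields of characteristic $2$,
on the other hand, the Hasse principle holds in all degrees \cite{II17b}.

The quartics of \cite{IIOTU20} come from known cases of the inverse Galois problem for the
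$28$ bitangents, a tool which is special to degree four. As far as we know, no counter-example
has been given in any higher degree. Our main result deals with all of these degrees.

\begin{theorem}\label{thm:main}
Let $k$ be a number field and let $d\geq 5$. Then there exists a smooth plane curve of degree
$d$ over $k$ which fails the Hasse principle for representations.
\end{theorem}

Combined with \cite{II17} and \cite{IIOTU20}, this gives the complete answer over each number field:
the Hasse principle holds for all smooth plane curves of degree $d$ if and only if $d\leq 3$.
We do not treat function fields of odd characteristic.

Theorem \ref{thm:main} is a consequence of the following more precise statement.

\begin{theorem}\label{thm:biquadratic}
Let $E/k$ be a biquadratic extension of number fields and let $d\geq 5$. Then there exists
a smooth plane curve of degree $d$ over $k$ which has a representation over each of the three
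quadratic subextensions of $E/k$, but no representation over $k$.
\end{theorem}

One applies this to an extension whose decomposition groups are all cyclic. Such extensions are a
classical source of finite schemes which fail the Hasse principle; see for instance \cite[\S4]{JL16}.

The difficulty lies in giving one curve several unrelated representations, since equating two
determinants \eqref{eqn:det} imposes many conditions of degree $d$. For $d\geq 6$ we replace these
by linear conditions. Write $E=k[x]/(Q)$. We start from a symmetric matrix over $k$ whose entries
have unequal degrees, and we require it to vanish on a fixed subspace of half the dimension at each
root of $Q$. Any quadratic factor of $Q$ can then be used to make the entries linear.
The change of basis involved is the familiar elementary transformation of an orthogonal bundle
along a maximal isotropic subspace (compare the use of such subspaces in \cite{Mum71}).
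To exclude a representation over $k$, we find generators for the Picard group of the generic
curve in our family. Quintics need a separate construction.

\subsection{An example}\label{sec:example}
The quintic
\begin{equation}\label{eqn:example}
 15500\,(49x^5+y^5)+7z\,(z^4-125xyz^2+5600x^2y^2)=0
\end{equation}
over $\QQ$ fails the Hasse principle for representations. It is everywhere tangent to the five conics
$s^2xy=z^2$, where $s$ runs over the roots of
$$T^5-125T^3+5600T+31000=(T+10)(T^4-10T^3-25T^2+250T+3100).$$
Each pair of these conics gives a representation over the field of definition of the pair.
The quartic factor defines the field $\QQ(\sqrt5,\sqrt{-11})$, and it has a quadratic factor over every
completion of $\QQ$. So there are representations everywhere locally. No pair of the conics is
defined over $\QQ$, and the ramification at $7$ excludes all other representations.
The details are in \S\ref{sec:quintics}.

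\subsection*{Notation}
All fields have characteristic $0$, apart from the residue fields in \S\ref{sec:quintics}.
We identify $\Aff^2$ with the chart $z=1$ of $\PP^2$. On a plane curve, $H$ denotes the divisor
cut out by $z=0$. We write the Picard group additively. The transpose and the adjugate of a matrix
$X$ are $X^t$ and $\adj X$.

\section{Generalities}

\subsection{Theta characteristics}
Let $C$ be a smooth plane curve of degree $d$ over a field $K$. A \emph{theta characteristic} is a
class $\theta\in\Pic C_{\bar K}$ with $2\theta=(d-3)H$. It is \emph{effective} if $\HH^0(\theta)\neq0$.
Note that a Galois invariant class need not lie in the subgroup $\Pic C$.

\begin{proposition}\label{prop:theta}
The curve $C$ has a representation over $K$ if and only if $\Pic C$ contains a non-effective
theta characteristic. The class $\theta$ attached to a symmetric matrix $M$ of linear forms is given by
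$$0\longrightarrow\OO_{\PP^2}(-2)^d\stackrel{M}{\longrightarrow}\OO_{\PP^2}(-1)^d
\longrightarrow\theta\longrightarrow0.$$
\end{proposition}
\begin{proof}
See \cite[Prop.~4.2]{Bea00} or \cite{II17}.
\end{proof}

In this situation $M$ has corank $1$ at each point of $C$, and $\theta+H$ is dual to the line
bundle $\ker M$. The coordinate functions on $\ker M$ form a basis $s_1,\ldots,s_d$ of
$\HH^0(\theta+H)$. On $C$ the matrix $\adj M$ is symmetric of rank $1$ with image $\ker M$,
so it is a constant multiple of $(s_is_j)$. In particular, the $j$th diagonal cofactor of $M$
cuts out the divisor $2\dv(s_j)$.

\subsection{Specialisation}

\begin{lemma}\label{lem:specialise}
Let $k$ be a number field. Consider a family of plane curves over an affine space $\cS$ over $k$,
whose generic member $C$ is smooth. Suppose that every theta characteristic in
$\Pic C_{\bar k(\cS)}$ which is invariant under $\Gal(\bar k/k)$ is effective.
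Then the points of $\cS(k)$ whose curve is smooth and has no representation over $k$
are Zariski dense in $\cS$.
\end{lemma}
\begin{proof}
Over any sufficiently small dense open subset $U\subset\cS$, the family $\cC\to U$ is smooth
and the non-effective theta characteristics of its fibres form a finite \'etale scheme $\Theta\to U$.
There is a Hilbert subset of $U(k)$ above which the components of $\Theta$ of degree greater
than $1$ have no $k$-points.

A component of degree $1$ is a section of the relative Picard scheme. Let $\beta$ be its image under
the last map of the exact sequence
$$\Pic\cC\longrightarrow\Pic_{\cC/U}(U)\longrightarrow\Br U,$$
which is compatible with base change. By hypothesis, $\beta$ has non-zero image in $\Br\bar k(\cS)$.
As $\Br\cS_{\bar k}=0$, the class $\beta$ does not extend to $\cS$. Harari's theorem
\cite[Th.~2.1.1]{Har94} states that such a class takes a non-zero value on $U(k_v)$ for infinitely
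many places $v$. It then does so on a non-empty open subset of $U(k_v)$.

Choose such an open set for each component of degree $1$, at distinct places. Hilbert subsets of
affine space satisfy weak approximation \cite{Eke90}, so our Hilbert subset has a point lying in all
of these open sets. On the corresponding curve, no Galois invariant non-effective theta characteristic
comes from a line bundle over $k$. Now apply Proposition~\ref{prop:theta}.
\end{proof}

\subsection{Spaces of symmetric matrices}
Here we work over an algebraically closed field. Let $W=W_0\oplus W_1\oplus\cdots\oplus W_n$, where
$$n\geq1,\qquad 1\leq\dim W_0\leq4,\qquad \dim W_i=4\quad\mbox{for }i\geq1.$$
A vector is \emph{mixed} if at least two of its components are non-zero.
Put $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{definition}\label{def:admissible}
Let $\cA$ be an affine space of symmetric bilinear forms on $W$, with underlying vector space
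$\cA^0$. We call $\cA$ \emph{admissible} if $\cA^0$ contains the following.
\begin{enumerate}
\item All forms which vanish on $W_i\times W_i$ for every $i$.
\item For each $i\geq1$, the forms supported on $W_i$ which, in a suitable fixed basis, have the shape
$\left(\begin{smallmatrix}A&\gamma\omega\\-\gamma\omega&A'\end{smallmatrix}\right)$,
with $A,A'$ symmetric and $\gamma$ a scalar.
\item If $\dim W_0=2c$ is even, the forms supported on $W_0$ which, in a suitable fixed basis, have the shape
$\left(\begin{smallmatrix}0&X\\X^t&0\end{smallmatrix}\right)$, with $X$ a $c\times c$ matrix.
\end{enumerate}
A form is \emph{bad} if it has corank at least $2$, or if its kernel contains a non-zero vector
which is not mixed.
\end{definition}

\begin{lemma}\label{lem:linear}
Let $\cA$ be admissible and let $\cB\subset\cA$ be the closed set of bad forms.
\begin{enumerate}
\item[$(a)$] If $v$ is mixed, then the map $\cA^0\to W^*$, $N\mapsto Nv$, is surjective.
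\item[$(b)$] The set $\cB$ has codimension at least $2$, and at least $3$ if $\dim W_0$ is even.
\item[$(c)$] The determinant is an irreducible polynomial on $\cA$, and its zero scheme is
smooth outside $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, suppose that $N(v,v')=0$ for all $N\in\cA^0$. Condition (1) gives
$$v_i'\otimes v_j+v_i\otimes v_j'=0\quad\mbox{for all }i\neq j.$$
Choose $i\geq1$ with $v_i\neq0$. As some other component of $v$ is non-zero, we have
$v_i'=\kappa v_i$ for a scalar $\kappa$. Some form in (2) is non-zero on $(v_i,v_i)$, so $\kappa=0$.
The displayed equations now give $v'=0$.

For $(b)$, let $w=\dim W$. For $i\geq1$ and non-zero $v\in W_i$, conditions (1) and (2) show
that $N\mapsto Nv$ has rank $w$, unless $v$ lies in one of two planes, where the rank is at least $w-1$.
Hence the forms with a kernel vector in $W_i$ have codimension at least $w-3\geq1+\dim W_0$.
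For non-zero $v\in W_0$ the rank is at least $4$, and at least $4+c$ if $\dim W_0=2c$.
So the forms with a kernel vector in $W_0$ have codimension at least $2$ if $\dim W_0$ is odd,
and at least $4+c-(2c-1)\geq3$ otherwise.

Now suppose that all non-zero vectors of $\ker N$ are mixed, and let $L\subset\ker N$ be a line or a plane.
Every element of $\Sym^2L$ is a product of two vectors, so $(a)$ shows that
\begin{equation}\label{eqn:transverse}
 \cA^0\longrightarrow\Sym^2L^*\quad\mbox{is surjective.}
\end{equation}
The tangent vectors at $N$ to the locus of forms of the same corank vanish on $\ker N$.
If the corank is at least $2$, this locus therefore has codimension at least $3$ at $N$.
This proves $(b)$.

If the corank is $1$, then \eqref{eqn:transverse} says that the determinant has non-zero differential at $N$.
By $(a)$, the pairs $(N,[v])$ with $v$ mixed and $Nv=0$ form an affine bundle over a non-empty open
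subset of $\PP(W)$. This variety is irreducible, and its image contains $\{\det=0\}\setminus\cB$.
Together with $(b)$, this gives $(c)$.
\end{proof}

\section{A family of plane curves}\label{sec:family}

Throughout this section $E/k$ is a biquadratic extension of number fields and $d\geq6$. Write
$$d=2m+\delta,\quad \delta\in\{0,1\},\qquad m=c+2n,\quad c\in\{1,2\},\quad n\geq1.$$

\subsection{The construction}
We choose a generator $\lambda_0$ of $E/k$, with minimal polynomial $Q$, such that
\begin{equation}\label{eqn:nontorsion}
\mbox{the two points at infinity on $w^2=Q(x)$ differ by a class of infinite order.}
\end{equation}
To do so, start with any generator $\xi$ and the corresponding curve of genus $1$. An elliptic curve has
only finitely many torsion points of bounded degree. So the two points above $x_0$ differ by a
class of infinite order for all but finitely many $x_0\in k$, and we may take $\lambda_0=1/(\xi-x_0)$.

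Next choose generators $\lambda_1,\ldots,\lambda_n$ of $E/k$ such that
\begin{equation}\label{eqn:independent}
 1,\ \lambda_i,\ \lambda_j,\ \lambda_i\lambda_j\quad\mbox{are linearly independent for }0\leq i<j\leq n.
\end{equation}
For fixed $\lambda_i$ this is an open condition on $\lambda_j$, satisfied by $\lambda_i^2$,
so such a choice exists. We regard the $\lambda_i$ as polynomials in $x$ modulo $Q$, with $\lambda_0=x$.
Each of them takes four distinct values at the roots of $Q$.

Let $V=V_0\oplus\cdots\oplus V_n$ be the following $k$-vector space of dimension $2m$,
equipped with a non-degenerate symmetric form $J$ for which the sum is orthogonal.
\begin{itemize}
\item The space $V_0$ has basis $e_1,\ldots,e_c,f_1,\ldots,f_c$. We put $J(e_j,f_j)=1$, and all other pairings
of these vectors are $0$. The $e_j$ have weight $1$ and the $f_j$ have weight $-1$.
\item For $i\geq1$ we put $V_i=k^2\otimes k^2$, with the form $J=\omega\otimes\omega$.
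Its standard basis vectors have weight $0$.
\end{itemize}
Put $u_i=(1,\lambda_i)$. For a root $a$ of $Q$, let $\Lambda_a\subset V_{\bar k}$ be spanned by
the $e_j$ and the subspaces $\bar k^2\otimes u_i(a)$ of the $(V_i)_{\bar k}$. It is isotropic for $J$, of dimension $m$.

Let $\cS$ be the $k$-vector space of symmetric bilinear forms $S:V\times V\to k[x]$ such that
\begin{enumerate}
\item $\deg S(v,v')\leq1+\wt v+\wt v'$ for all basis vectors $v,v'$;
\item $S(a)$ vanishes on $\Lambda_a\times\Lambda_a$ for every root $a$ of $Q$.
\end{enumerate}
We also regard $\cS$ as an affine space over $k$. If $d$ is even, put $S_0=0$. If $d$ is odd,
let $S_0$ be the form supported on $\langle e_1,f_1\rangle$ with matrix
$$\begin{pmatrix}Q&x^2\\x^2&1\end{pmatrix}.$$
For $S\in\cS$ we define
$$N=yJ+S_0+S,\qquad F_S(x,y)=\det N.$$
Observe that $N(a,y)$ vanishes on $\Lambda_a\times\Lambda_a$ for every root $a$ of $Q$, and that the
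coefficient of $y^{2m}$ in $F_S$ is $\det J\neq0$. We write $\rho$ for the linear form $e_1^*+f_1^*$.

\subsection{Representations over the quadratic subfields}

\begin{proposition}\label{prop:local}
Let $K/k$ be a field extension over which $Q$ has a monic quadratic factor $q$, and let $S\in\cS(K)$.
Then there is a symmetric $d\times d$ matrix $M$ over $K[x,y]$, with entries of degree at most $1$,
whose determinant is a non-zero constant multiple of $F_S$.
\end{proposition}
\begin{proof}
Write $\lambda_i\equiv\alpha_ix+\beta_i\bmod q$. We have $\alpha_i\neq0$, since $\lambda_i$ separates the roots of $q$.
The matrix
$$T_i=\begin{pmatrix}1&x\\\alpha_ix+\beta_i&x(\alpha_ix+\beta_i)-\alpha_iq\end{pmatrix}$$
has entries of degree at most $1$ and determinant $-\alpha_iq$. Its columns are congruent
to $u_i$ and $xu_i$ modulo $q$. Define an endomorphism $T$ of $V\otimes K[x]$ by
$$Te_j=e_j,\qquad Tf_j=qf_j,\qquad T=1\otimes T_i\ \mbox{ on }V_i\ (i\geq1).$$
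At each root $a$ of $q$, the image of $T$ lies in $\Lambda_a$. Hence
$$N'=q^{-1}\,T^tNT$$
has polynomial entries. As $\det T$ is a non-zero constant times $q^m$, the determinant of $N'$ is
a non-zero constant times $F_S$.

In every column of $T$, the coefficient of a basis vector $v$ has degree at most $1-\wt v$.
So the entries of $T^tJT$ have degree at most $2$, and those of $T^tST$ have degree at most $3$.
If $d$ is even, we may therefore take $M=N'$. If $d$ is odd, then $S_0$ contributes to $N'$ the block
$\left(\begin{smallmatrix}Q/q&x^2\\x^2&q\end{smallmatrix}\right)$. Thus $N'-x^2\rho\rho^t$ has entries of degree at most $1$,
and we take
$$M=\begin{pmatrix}N'-x^2\rho\rho^t&x\rho\\x\rho^t&-1\end{pmatrix}.$$
The Schur complement of the last entry is $N'$, so $\det M=-\det N'$.
\end{proof}

In particular $\deg F_S\leq d$. We let $C_S$ be the plane curve $z^dF_S(x/z,y/z)=0$.
If $d$ is even, then $C_S$ does not pass through $P=(0:1:0)$. If $d$ is odd, then $P$ is a smooth point of $C_S$,
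and the kernel at $P$ of the homogenisation of $M$ is spanned by the last basis vector.

\subsection{The values of the forms}
We now work over $\bar k$. Let $S(\infty)$ be the form whose entries are the coefficients of
$x^{1+\wt v+\wt v'}$ in the $S(v,v')$. The space $\cS$ is the direct sum of its subspaces $\cS_{ij}$, for $i\leq j$,
consisting of the forms supported on the blocks $V_i\times V_j$ and $V_j\times V_i$.

For a root $a$ of $Q$, choose an isotropic complement $\Lambda_a'$ of $\Lambda_a$ which is a sum of subspaces of the $V_i$.
Choose dual bases of $\Lambda_a$ and $\Lambda'_a$ made up of vectors from the $V_i$. In these bases
\begin{equation}\label{eqn:blocks}
 N=\begin{pmatrix}(x-a)A&X\\X^t&B\end{pmatrix},\qquad X=yI+X_0,
\end{equation}
where $A$, $B$ and $X_0$ are $m\times m$ matrices over $\bar k[x]$. They are divided into blocks by the $V_i$.

\begin{lemma}\label{lem:values}
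Let $a$ be a root of $Q$ and let $b\in\PP^1(\bar k)$ not be a root of $Q$.
\begin{enumerate}
\item[$(a)$] The space $\{S(b):S\in\cS\}$ is admissible and contains $J$.
\item[$(b)$] As $S$ varies, $X_0(a)$ runs over all $m\times m$ matrices. Keeping $X_0(a)$ fixed, one may vary
the off-diagonal blocks of the symmetric matrices $A(a)$ and $B(a)$ arbitrarily.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider the summands in turn.

\emph{The summands $\cS_{ij}$ with $i<j$.} Put $r=\dim V_i\dim V_j$. There are $2r$ coefficients and $r/4$ conditions at each root,
so $\dim\cS_{ij}\geq r$. Consider the map $S\mapsto S(b)$, and the map sending $S$ to its contribution to $(A(a),X_0(a),B(a))$.
Both take values in spaces of dimension $r$, so it suffices to show that they are injective.

An element of either kernel is $(x-b)S^\flat$ or $(x-a)S^\flat$, or is $S^\flat$ itself if $b=\infty$.
Here $S^\flat\in\cS_{ij}$ satisfies the stronger bounds $\deg S^\flat(v,v')\leq\wt v+\wt v'$.
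If $i\geq1$, then $S^\flat$ is constant. For any $h,h'\in\bar k^2$, the vanishing of $S^\flat(h\otimes u_i,h'\otimes u_j)$ modulo $Q$
is a linear relation between $1,\lambda_i,\lambda_j,\lambda_i\lambda_j$. If $i=0$, then $S^\flat(f_l,\cdot)=0$, and the vanishing of
$S^\flat(e_l,h\otimes u_j)$ modulo $Q$ is a linear relation between $1,x,\lambda_j,x\lambda_j$.
In both cases $S^\flat=0$, by \eqref{eqn:independent}.

\emph{The summand $\cS_{00}$.} The entries $S(e_j,f_l)$ are arbitrary polynomials of degree at most $1$.
This gives condition (3) of Definition~\ref{def:admissible}, and shows that the first diagonal block of $X_0(a)$ is arbitrary.

\emph{The summands $\cS_{ii}$ with $i\geq1$.} By \eqref{eqn:independent}, the four points $(a,u_i(a))\in\PP^1\times\PP^1$
lie on no curve of bidegree $(1,1)$. For each root $a$, let $\Gamma_a$ be the graph of the M\"obius transformation through the other three points.
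Let $g_a(x;u)$ be an equation for the union of $\Gamma_a$ with the line $u=u_i(a)$. We view it as a binary quadratic form in $u$ whose
coefficients have degree at most $1$ in $x$. It vanishes at all four points. So $\cS_{ii}$ contains $A_1\otimes g_a$ for every symmetric
$2\times2$ matrix $A_1$, as well as $\ell\,\omega\otimes\omega$ for every polynomial $\ell$ of degree at most $1$.

A common zero of the four $g_a$ lies on at least three of the graphs, and two distinct graphs meet only in the two given points which they share.
So the four binary forms $g_a(b;u)$ have no common zero. Their span then contains a pencil without base points,
hence the squares of two independent linear forms. This gives condition (2) of Definition~\ref{def:admissible}.

Finally, $g_a(a;u)$ has a simple zero at $u_i(a)$. The forms $A_1\otimes g_a$ therefore give all symmetric forms on the first tensor factor as the
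$i$th diagonal block of $X_0(a)$, while $\omega\otimes\omega$ gives the alternating ones. So this block is arbitrary.
As $J$ and $xJ$ lie in $\cS$, the lemma follows.
\end{proof}

\subsection{The generic curve}
Let $\Omega=\bar k(\cS)$ and let $C$ be the generic member of the family, viewed over $\Omega$.
Number the roots of $Q$ as $a_1,\ldots,a_4$. Let $M$ be the matrix which Proposition~\ref{prop:local} provides for $q=(x-a_1)(x-a_2)$.

\begin{proposition}\label{prop:generic}
The curve $C$ is smooth. For each root $a$ of $Q$, the line $x=az$ cuts out a divisor $2D_a+\delta P$, where $D_a$ is a prime divisor of degree $m$.
The group $\Pic C$ is generated by the $D_a$, the divisor $\delta P$, and the theta characteristic $\theta$ attached to $M$.
\end{proposition}
\begin{proof}
We treat three parts of the plane separately.

\emph{The open set $U=\{Q(x)\neq0\}\subset\Aff^2$.} Let $\cC\subset\cS\times U$ be the hypersurface $\det N=0$, and let $\cB\subset\cC$ be the closed set where $N$ is bad.
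For each point of $U$, the map $S\mapsto N$ is an affine surjection onto an admissible space, by Lemma~\ref{lem:values}$(a)$.
By Lemma~\ref{lem:linear}, the set $\cB$ has codimension at least $3$ in $\cS\times U$, and $\cC\setminus\cB$ is smooth.
Since $\dim U=2$, the set $\cB$ does not dominate $\cS$. Hence $C\cap U$ is the generic fibre of $\cC\setminus\cB$, and it is smooth.

Let $U'\subset\PP(V)$ be the open set of mixed vectors, and put
$$\mathcal I=\{(S,(x,y),[v])\in\cS\times U\times U':Nv=0\}.$$
By Lemma~\ref{lem:linear}$(a)$, this is an affine bundle over $U\times U'$. So $\Pic\mathcal I$ is generated by the tautological line bundle.
Taking the kernel of $N$ identifies $\cC\setminus\cB$ with an open subset of $\mathcal I$. Thus $\Pic(C\cap U)$ is generated by $\ker N$.
As $T$ is invertible on $U$, we have $\ker N\cong\ker M$ there. It follows that $\theta$ generates $\Pic(C\cap U)$.

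\emph{The affine lines $x=a$.} From \eqref{eqn:blocks} we obtain
$$(-1)^m\det N=\det(X)^2\det\bigl(I-(x-a)(X^t)^{-1}BX^{-1}A\bigr).$$
Hence $(-1)^m\det N$ is congruent modulo $(x-a)^2$ to
$$\det(X)^2-(x-a)\Tr\bigl((\adj X)^tB(\adj X)A\bigr).$$
By Lemma~\ref{lem:values}$(b)$, the polynomial $\det X(a,y)$ is the characteristic polynomial of a generic matrix. So it is irreducible over $\Omega$, and it defines $D_a$.

At a simple root of this polynomial we have $\adj X=vw^t$, where $v$ and $w$ are right and left eigenvectors of $X_0(a)$.
There the derivative of $\det N$ with respect to $x$ is
$$\pm\,(v^tB(a)v)\,(w^tA(a)w).$$
Choose $S$ so that $X_0(a)$ has distinct eigenvalues and none of its eigenvectors, left or right, has a zero coordinate.
By Lemma~\ref{lem:values}$(b)$, we can then adjust $A(a)$ and $B(a)$ so that all of these derivatives are non-zero.
These are open conditions on $S$, so $C$ is smooth along $D_a$.

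\emph{The line at infinity.} We know that $C$ is smooth at $P$ if it passes through $P$, so consider the points $(1:y:0)$.
Divide the entry of $N(x,xy)$ indexed by $v,v'$ by $x^{1+\wt v+\wt v'}$. This divides the determinant by $x^{2m}$. As $x\to\infty$, the resulting matrix is
$$\delta x\rho\rho^t+yJ+S(\infty)+S_1+O(1/x),$$
where $S_1$ is constant and independent of $S$. Up to a non-zero constant, the equation of $C$ at infinity is therefore the determinant of $yJ+S(\infty)+S_1$,
taken on $V$ if $d$ is even and on $\ker\rho$ if $d$ is odd.

In either case $J$ is non-degenerate on this space. Moreover, $(S,y)$ maps onto an admissible space of forms, by Lemma~\ref{lem:values}$(a)$.
By Lemma~\ref{lem:linear}$(c)$, the equation is an irreducible polynomial in $\Omega[y]$, of degree $d-2\delta$. It is separable, so $C$ is smooth at these points.
They form a prime divisor $D_\infty$ with $H=D_\infty+2\delta P$.

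We have shown that $C$ is smooth, and that $\Pic C$ is generated by $\theta$, the $D_a$, $D_\infty$ and $\delta P$.
The relation $D_\infty+2\delta P\sim2D_a+\delta P$ makes $D_\infty$ redundant.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $d$ is odd, then $H-dP$ has infinite order in $\Pic C$.
\end{lemma}
\begin{proof}
Let $Z$ be the plane cubic $(y+x^2)^2=Q(x)$ over $\bar k$. It has geometric genus $1$, so it is smooth. The line at infinity cuts out $2P+P'$ on $Z$,
where $P$ and $P'$ are the two points in \eqref{eqn:nontorsion}. Hence $H-3P$ has infinite order on $Z$. Choose a flex $O$ of $Z$.
Then $O\neq P$, so the tangent at $O$ avoids $P$ and has an equation $y=\ell(x)$.

Let $S^*\in\cS(\bar k)$ be $0$ on $\langle e_1,f_1\rangle$ and $-\ell J$ on its orthogonal complement, with no cross terms. The curve $C_{S^*}$ consists of $Z$
and a multiple of the tangent at $O$. Restrict the family to the local ring at $S^*$ of a general line through $S^*$.
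The generic fibre is then smooth, and the family is also smooth along $Z\setminus\{O\}$.

Suppose that $r(H-dP)\sim0$ on $C$ for some $r>0$. The same relation then holds on every smooth member, so $r(H-dP)$ is the divisor of a function on our new generic fibre.
Multiply this function by a power of the uniformiser to make it a unit at the generic point of $Z$. Restricting to $Z$, we obtain
$$r(H-dP)+r'O\sim0$$
for some integer $r'$. Since $H\sim3O$ on $Z$, comparing degrees gives $rd(P-O)\sim0$. Thus $H-3P$ is torsion on $Z$, a contradiction.
\end{proof}

\subsection{The rational theta characteristics}

\begin{proposition}\label{prop:effective}
Every theta characteristic in $\Pic C$ which is invariant under $\Gal(\bar k/k)$ is effective.
\end{proposition}
\begin{proof}
Recall that $2D_a\sim H-\delta P$. For a set $I$ of roots of $Q$ of even size, put
$$\eta_I=\sum_{a\in I}D_a-\tfrac12|I|\,(H-\delta P).$$
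These are $2$-torsion classes, and their addition corresponds to the symmetric difference of sets.

We claim that $\eta_I\neq0$ if $I\neq\emptyset$. Otherwise $\prod_{a\in I}(x-a)$ is a constant times the square of a function with poles bounded by $\frac12|I|H$.
Such a function is a polynomial of degree at most $2$. Since $d>4$, the resulting identity on $C$ is an identity of polynomials, which is absurd.

The Galois group acts on the $\eta_I$ through its action on the roots. The group $\Gal(E/k)$ permutes the roots simply transitively.
So the only invariant classes among the $\eta_I$ are $0$ and $\eta=\eta_{\{a_1,a_2,a_3,a_4\}}$.

Consider the theta characteristics
$$\theta_1=\theta+\eta_{\{a_1,a_2\}},\qquad
\theta_2=\begin{cases}(d-3)D_{a_1}&\mbox{if $d$ is even},\\(m-1)H&\mbox{if $d$ is odd}.\end{cases}$$
By Proposition~\ref{prop:generic}, the group $\Pic C$ is generated by $D_{a_1}$, $\delta P$ and the $2$-torsion classes $\eta_I$ and $\theta_1-\theta_2$.
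No non-trivial combination of $D_{a_1}$ and $P$ is torsion when $d$ is odd. This follows from Lemma~\ref{lem:infinite}, as $2(D_{a_1}-mP)\sim H-dP$.
So in both cases the theta characteristics in $\Pic C$ are exactly the classes
$$\theta_1+\eta_I\quad\mbox{and}\quad\theta_2+\eta_I.$$

We first deal with $\theta_2+\eta_I$. If $d$ is even, this class is a multiple of $H$ plus $\sum_{a\in I'}D_a$ for a set $I'$ of odd size.
A non-trivial $\sigma\in\Gal(E/k)$ does not preserve $I'$, so it changes the class by a non-zero $\eta_{I''}$. Hence none of these classes is invariant.
If $d$ is odd, the invariant ones are $\theta_2$ and
$$\theta_2+\eta=(m-3)H+2P+\sum_aD_a.$$
Both are effective, as $m\geq3$.

It remains to show that $\theta_1$ is invariant, and that $\theta_1$ and $\theta_1+\eta$ are effective.
Let $s_e$ and $s_f$ be the non-zero sections of $\theta+H$ given by the coordinates $e_1$ and $f_1$ on $\ker M$.
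If $d$ is odd, both vanish at $P$, where $\ker M$ is spanned by the last basis vector.

Let $G\in k(\cS)[x,y]$ be the $(e_1,e_1)$ cofactor of $N$. The $(e_1,e_1)$ entries of $M^{-1}$, $(N')^{-1}$ and $qN^{-1}$ coincide.
So the corresponding cofactor of $M$ is a constant multiple of $qG$, and it cuts out $2\dv(s_e)$. In particular $s_e$ vanishes on $D_{a_1}+D_{a_2}$. Therefore
$$\Delta=\dv(s_e)-D_{a_1}-D_{a_2}-\delta P$$
is an effective divisor in the class $\theta_1$. We also have $2\Delta=\dv(G)+(d-3)H$. The right-hand side is defined over $k(\cS)$, so $\Delta$ is Galois invariant.

Finally, let $a\in\{a_3,a_4\}$. At a point of $D_a$ the matrix $T$ is invertible, so $N$ has corank $1$. By \eqref{eqn:blocks}, its kernel lies in $\Lambda_a$,
on which the coordinate $f_1$ vanishes. As $T$ is diagonal on $V_0$, the section $s_f$ vanishes on $D_a$. Hence
$$\dv(s_f)-D_{a_3}-D_{a_4}-\delta P$$
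is an effective divisor in the class $\theta+\eta_{\{a_3,a_4\}}=\theta_1+\eta$.
\end{proof}

\section{Construction of the counter-examples}

\subsection{Proof of Theorem \ref{thm:biquadratic} for $d\geq6$}
By Propositions \ref{prop:generic} and \ref{prop:effective}, Lemma~\ref{lem:specialise} applies to the family of \S\ref{sec:family}.
So for a Zariski dense set of $S\in\cS(k)$, the curve $C_S$ is smooth and has no representation over $k$.
The polynomial $Q$ has a quadratic factor over each quadratic subextension of $E/k$. Proposition~\ref{prop:local} gives a representation of $C_S$ over each of them. \qed

\subsection{Proof of Theorem \ref{thm:biquadratic} for $d=5$}\label{sec:quintics}
We begin with a special case of Hermite's normal form for quintic equations, obtained as in \cite{Cor87} from a cubic surface.
The surface $\Tr(s^3)=(\Tr s)^3$ in $\PP(E)\cong\PP^3$ is a twist of the smooth Clebsch cubic. It has a $k$-point, given by an element of trace $0$ in a quadratic subextension.
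A smooth cubic surface with a $k$-point is unirational over $k$ \cite{Kol02}. We may therefore choose a solution $s$ which generates $E$ and has non-zero trace.

Let $s_1,\ldots,s_4$ be the conjugates of $s$ and put $s_5=-\Tr s$. Then $\sum s_i=\sum s_i^3=0$, so
$$\Phi(T)=\prod_{i=1}^5(T-s_i)=T^5+c_2T^3+c_4T-c_5,\qquad c_5\neq0.$$
The $s_i$ are distinct. So are their squares, because $\Phi(T)+\Phi(-T)=-2c_5$. Put
$$p(r)=(1+c_2r+c_4r^2)/c_5.$$
Then $p(s_i^{-2})=s_i^{-5}$, and so $p(r)^2-r^5$ has the five distinct roots $s_i^{-2}$. For $t\in k^*$, consider the quintic
$$C_t:\quad tx^5+t^{-1}y^5=2z^5\,p(xy/z^2).$$

\begin{lemma}\label{lem:quintic}
The curve $C_t$ is smooth, and the conic $s_i^2xy=z^2$ cuts out a divisor $2R_i$ on it. The sixteen classes
$$H,\qquad R_i,\qquad R_i+R_j-H\quad(i<j)$$
are distinct theta characteristics, and the last ten are non-effective. They are the only theta characteristics invariant under the automorphism
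$\gamma:(x:y:z)\mapsto(\zeta x:\zeta^{-1}y:z)$, where $\zeta$ is a primitive fifth root of unity.
\end{lemma}
\begin{proof}
Over $\bar k$, the substitution $(x,y)\mapsto(\tau x,\tau^{-1}y)$ with $\tau^5=t$ identifies $C_t$ with $C_1$. So we may assume that $t=1$.
Each of the three coordinate lines meets $C_1$ in five distinct points. At a singular point with $z=1$ and $r=xy\neq0$, we would have
$$x^5=y^5=p(r),\qquad 2rp'(r)=5p(r).$$
Then $r$ would be a multiple root of $p(r)^2-r^5$. Hence $C_1$ is smooth.

On the $i$th conic, parametrised by $(x,y)=(u/s_i,1/(us_i))$, the equation becomes $(u^5-1)^2=0$. This defines $R_i$, which is the $\gamma$-orbit of $(1/s_i,1/s_i)$.
Thus the sixteen classes are $\gamma$-invariant theta characteristics.

The quintic $x^5=y^5$ cuts out $\sum R_i$. So the sum of the five $2$-torsion classes $R_i-H$ is zero. No sum of one or two of them is zero.
Otherwise a product of one or two of the conics would be a constant times a square modulo an equation of degree $5$, hence a square.
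By passing to complements, no sum of three or four of them is zero either. The sixteen classes are therefore distinct.

The automorphism $\gamma$ has no fixed points on $C_1$, which has genus $6$. So the quotient curve has genus $2$. As $\gamma$ has odd order, pull-back and norm identify the
$\gamma$-invariant $2$-torsion classes on $C_1$ with the $2$-torsion classes on the quotient. There are thus exactly sixteen invariant theta characteristics.

Finally, $R_i+R_j-H\sim3H-R_i-R_j$. If this class were effective, some cubic form would vanish on $R_i+R_j$, and we could take it to be an eigenvector of $\gamma$.
Up to exchanging $x$ and $y$, the eigenspaces are
$$\langle z^3,xyz\rangle,\qquad\langle xz^2,x^2y\rangle,\qquad\langle x^2z,y^3\rangle.$$
At $(1/s_i:1/s_i:1)$, the ratio of the two monomials is $s_i^2$, $s_i^2$ or $s_i$, respectively. These values differ for $i$ and $j$, so there is no such form.
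\end{proof}

Let $K$ be a quadratic subextension of $E/k$. Some pair $\{s_i,s_j\}$ with $i<j\leq4$ is defined over $K$, and hence so is the divisor $R_i+R_j-H$.
By Proposition~\ref{prop:theta}, the curve $C_t$ has a representation over $K$ for every $t$.

Now let $\mathfrak p\nmid2$ be a prime of $k$ at which $C_1$ has good reduction, and choose $t$ with $v_{\mathfrak p}(t)=1$.
The inertia group at $\mathfrak p$ acts trivially on the theta characteristics of $C_1$, but non-trivially on $\tau=t^{1/5}$.
Some element of it therefore acts on the theta characteristics of $C_t$ as a non-trivial power of $\gamma$.
So a Galois invariant theta characteristic of $C_t$ is one of the sixteen in Lemma~\ref{lem:quintic}.
The Galois group permutes these according to its action on the $s_i$, and it fixes only $H$ and $R_5$.
Both are effective, so $C_t$ has no representation over $k$. \qed

\begin{remark}
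The curve \eqref{eqn:example} is $C_7$ for $k=\QQ$ and $s=(5+6\sqrt5+\sqrt{-55})/2$. Here $\Phi$ is the polynomial in \S\ref{sec:example}.
Its constant term and its discriminant involve only the primes $2,3,5,11,31,47,181$. So the proof of smoothness applies to $C_1$ modulo $7$, and we may take $\mathfrak p=(7)$.
The field $\QQ(\sqrt5,\sqrt{-11})$ is ramified only at the primes $5$ and $11$, and we have $-11\in\QQ_5^{*2}$ and $5\in\QQ_{11}^{*2}$. Hence every completion of $\QQ$ contains one of its quadratic subfields.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Choose rational primes $\ell\equiv1\bmod4$ and $\ell'\equiv1\bmod4\ell$ which are unramified in $k$. Then $E=k(\sqrt{\ell},\sqrt{\ell'})$ has degree $4$ over $k$.
The field $\QQ(\sqrt{\ell},\sqrt{\ell'})$ is unramified outside $\ell$ and $\ell'$. Moreover $\ell'$ is a square in $\QQ_\ell$, and $\ell$ is a square in $\QQ_{\ell'}$ by quadratic reciprocity.
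Hence all of its decomposition groups are cyclic, and every completion of $k$ contains one of the three quadratic subextensions of $E/k$.
The curve given by Theorem~\ref{thm:biquadratic} thus has a representation over every completion of $k$, but none over $k$. \qed

\begin{thebibliography}{99}

\bibitem{Bea00} A.~Beauville, Determinantal hypersurfaces. \emph{Michigan Math. J.} \textbf{48} (2000), 39--64.

\bibitem{Cor87} D.~Coray, Cubic hypersurfaces and a result of Hermite. \emph{Duke Math. J.} \textbf{54} (1987), 657--670.

\bibitem{Dix02} A.~C.~Dixon, Note on the reduction of a ternary quantic to a symmetrical determinant. \emph{Proc. Cambridge Philos. Soc.} \textbf{11} (1902), 350--351.

\bibitem{Eke90} T.~Ekedahl, An effective version of Hilbert's irreducibility theorem. \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Progr. Math. \textbf{91}, Birkh\"auser, 1990, 241--249.

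\bibitem{Har94} D.~Harari, M\'ethode des fibrations et obstruction de Manin. \emph{Duke Math. J.} \textbf{75} (1994), 221--260.

\bibitem{II17} Y.~Ishitsuka and T.~Ito, The local-global principle for symmetric determinantal representations of smooth plane curves. \emph{Ramanujan J.} \textbf{43} (2017), 141--162. arXiv:1412.8336.

\bibitem{II17b} Y.~Ishitsuka and T.~Ito, The local-global principle for symmetric determinantal representations of smooth plane curves in characteristic two. \emph{J. Pure Appl. Algebra} \textbf{221} (2017), 1316--1321. arXiv:1412.8343.

\bibitem{IIOTU20} Y.~Ishitsuka, T.~Ito, T.~Ohshita, T.~Taniguchi and Y.~Uchida, The local-global property for bitangents of plane quartics. \emph{JSIAM Lett.} \textbf{12} (2020), 41--44. arXiv:2002.10203.

\bibitem{JL16} J.~Jahnel and D.~Loughran, The Hasse principle for lines on diagonal surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{160} (2016), 107--119.

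\bibitem{Kol02} J.~Koll\'ar, Unirationality of cubic hypersurfaces. \emph{J. Inst. Math. Jussieu} \textbf{1} (2002), 467--476.

\bibitem{Mum71} D.~Mumford, Theta characteristics of an algebraic curve. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{4} (1971), 181--192.

\end{thebibliography}

\end{document}
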